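\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
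\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Concentration problems on Lie groups]{On the existence of optimizers for concentration problems on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an irreducible unitary representation of a connected Lie group and let $\Omega$ be a subset of finite measure. We ask whether the $L^p(\Omega)$-norm of $\langle\pi(\cdot)f,f\rangle$ has a maximum over unit vectors $f$. For the Schr\"odinger representation, Nicola, Romero and Trapasso proved this, together with the compactness of maximizing sequences up to symmetries, and they asked which other groups and representations behave in the same way. We show that their theorem holds whenever the twists of $\pi$ by characters form a closed subset of the unitary dual. It holds for all irreducible representations of a simply connected group if and only if all these sets are closed. For locally algebraic groups this happens exactly when the adjoint action on the radical has purely imaginary spectrum; otherwise some representation has no optimizer for any $\Omega$ and $p$. The main tool is a profile decomposition for positive definite functions on an arbitrary simply connected Lie group. We also prove that optimizers exist for all $\tau$-Wigner distributions, $0<\tau<1$, which was known only for $\tau=1/2$.
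\end{abstract}

\maketitle

\section{Introduction and discussion of the main results}

One way to measure the concentration of a signal is to correlate it with its images under a group of unitary operators, and to ask how large the correlation can be on a prescribed set. For the time-frequency shifts
\[
\rho(z)f(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x),\qquad z=(x,\omega)\in\R^{2d},
\]
the correlation $\langle\rho(z)f,f\rangle$ is essentially the radar ambiguity function. Lieb \cite{Lieb} found its largest $L^p(\R^{2d})$-norm for $p\geq2$. On subsets the maximizers are rarely explicit, although they are Gaussians for centered balls and $p=2$ \cite{Nicola}. Nicola, Romero and Trapasso \cite{NRT} proved that maximizers exist on every set of finite measure, for $1\leq p<\infty$. They also showed that for $p>1$ maximizing sequences are relatively compact up to time-frequency shifts.

The ambiguity function is a matrix coefficient of the Heisenberg group, and it is asked in \cite{NRT} for which other groups and representations such a theorem holds. The proof given there uses an estimate specific to the ambiguity function. The only subsequent result on this question that we know of is negative: Svela and Trapasso \cite{ST} showed that optimizers fail to exist for wavelets and shearlets. Here we treat all connected Lie groups.

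Throughout, $G$ is a connected and simply connected Lie group, with Lie algebra $\fg$, left Haar measure and unitary dual $\widehat G$. Other connected groups, and projective representations, are covered by lifting (Section \ref{sec:notation}). For $\pi\in\widehat G$ acting on $\cH$, a measurable set $\Omega\subset G$ with $0<|\Omega|<\infty$, and $1\leq p<\infty$, put
\begin{equation}\label{eq:sup}
A_\pi(f)(x)=\langle\pi(x)f,f\rangle,\qquad
\Lambda_\pi=\Lambda_\pi(\Omega,p)=\sup_{\|f\|=1}\|A_\pi(f)\|_{L^p(\Omega)}.
\end{equation}
Let $X$ be the group of continuous characters $\chi:G\to\T$. It acts on $\widehat G$ by multiplication, and the problem \eqref{eq:sup} depends only on the orbit
\[
X\pi=\{\chi\pi:\chi\in X\}\subset\widehat G .
\]
A \emph{symmetry} of $\pi$ is a unitary operator $V$ such that $V^*\pi(\cdot)V=\chi\pi$ for some $\chi\in X$. Symmetries preserve $|A_\pi(f)|$. For the Schr\"odinger representation they are the unimodular multiples of time-frequency shifts.

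We say that $\pi$ has \emph{property} (O) if the whole conclusion of \cite[Theorem 1.1]{NRT} holds for it. That is, for every $\Omega$ as above:
\begin{itemize}
\item for $1\leq p<\infty$, the supremum \eqref{eq:sup} is attained;
\item for $1<p<\infty$ and every normalized maximizing sequence $f_n$, there are symmetries $V_n$ such that a subsequence of $V_nf_n$ converges in norm.
\end{itemize}

\begin{theorem}\label{thm:main}
For $\pi\in\widehat G$ the following are equivalent.
\begin{enumerate}
\item[(i)] The orbit $X\pi$ is closed in the Fell topology of $\widehat G$.
\item[(ii)] If $f_n$ is bounded in $\cH$ and $V_nf_n\to0$ weakly for every sequence of symmetries $V_n$, then $A_\pi(f_n)\to0$ in $L^2_{\rm loc}(G)$.
\end{enumerate}
If they hold, then $\pi$ has property {\rm(O)}.

Whether or not they hold, for all $\Omega$ and $p$ there are $\sigma\in\overline{X\pi}$ and a unit vector $g$ such that $\Lambda_\pi(\Omega,p)=\|A_\sigma(g)\|_{L^p(\Omega)}$.
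\end{theorem}

Condition (ii) is the vanishing principle on which concentration compactness arguments rest \cite{Lions,TF}. Thus (i) describes exactly the representations to which that method applies, with the symmetries as dislocations. The last assertion says that an optimizer can be lost only by moving to another representation in the closure of the orbit.

We do not know whether property (O) for a single representation implies (i). For the group as a whole the converse is true. We call $\fg$ \emph{algebraic} if it is the Lie algebra of a real linear algebraic group.

\begin{theorem}\label{thm:groups}
Let $\fr$ be the solvable radical of $\fg$, and consider the conditions:
\begin{enumerate}
\item[(a)] every $\pi\in\widehat G$ has property {\rm(O)};
\item[(b)] every orbit of $X$ in $\widehat G$ is closed;
\item[(c)] for every $Y\in\fg$, the eigenvalues of $\ad Y$ on $\fr$ lie in $i\R$.
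\end{enumerate}
Then {\rm(a)} and {\rm(b)} are equivalent, and they imply {\rm(c)}. If $\fg$ is algebraic, all three are equivalent. If {\rm(c)} fails, there is $\pi\in\widehat G$ for which the supremum \eqref{eq:sup} is not attained for any $\Omega$ and any $p$.
\end{theorem}

In particular, property (O) holds for every irreducible representation of a nilpotent, semisimple or reductive group. It also holds for semidirect products of a nilpotent group by a compact connected group, such as the Euclidean and Heisenberg motion groups. The affine, Poincar\'e and Jacobi groups violate (c).

A group that violates (c) may have representations of both kinds, and the next two results help to tell them apart. The first covers the unimodular setting of generalized wavelet analysis.

\begin{proposition}\label{pro:square}
Let $\pi\in\widehat G$ and let $Z$ be the subgroup on which $\pi$ is scalar. If $G/Z$ is unimodular and $\pi$ is square-integrable modulo $Z$, then $X\pi$ is closed. Hence $\pi$ has property {\rm(O)}.
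\end{proposition}

For the second, let a connected Lie group $L$ act linearly on a finite-dimensional real vector space $E$, and let $\cO\subset E^*$ be an orbit. Let $R$ be the natural representation of $L$ on the square-integrable half-densities on the homogeneous space $\cO$. Then
\begin{equation}\label{eq:cone}
\pi_\cO(v,l)f(\eta)=e^{i\eta(v)}R(l)f(\eta)
\end{equation}
is an irreducible representation of $E\rtimes L$ \cite{Mackey}.

\begin{proposition}\label{pro:cone}
Suppose that $\cO\neq\{0\}$ and $\delta\cO=\cO$ for some $0<\delta<1$. Let $\pi$ be the pull-back of $\pi_\cO$ under a continuous surjective homomorphism $G\to E\rtimes L$. Then the supremum \eqref{eq:sup} is not attained for any $\Omega$ and any $p$.
\end{proposition}

This applies to wavelet and shearlet representations, in agreement with \cite{ST}, and also to the massless scalar representation of the Poincar\'e group.

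The positive results come from the following structure theorem. It says that, in a sequence of matrix coefficients, the only oscillation that survives on a set of positive measure is that of characters.

\begin{theorem}\label{thm:profile}
Let $\psi_n$ be continuous positive definite functions on $G$ with $\psi_n(e)=1$. After passing to a subsequence, there are at most countably many continuous positive definite functions $\phi_j$, with $\sum_j\phi_j(e)\leq1$, and characters $\chi_{j,n}\in X$, with $\chi_{j,n}\overline{\chi_{j',n}}\to\infty$ for $j\neq j'$, such that
\begin{equation}\label{eq:profile}
\Big\|\psi_n-\sum_j\chi_{j,n}\phi_j\Big\|_{L^p(\Omega)}\to0
\end{equation}
whenever $|\Omega|<\infty$ and $1\leq p<\infty$.
\end{theorem}

If $\fg=[\fg,\fg]$ there are no nontrivial characters, and the normalized positive definite functions are therefore relatively compact in $L^p(\Omega)$. For $G=\R^d$ the theorem is the Fourier transform of the familiar splitting of a sequence of probability measures into translated pieces and a vanishing part, cf.\ \cite{Lions}.

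To prove it we let the sequences converging to $e$ act on an ultraproduct, and we separate the almost periodic part of this action from the weakly mixing part, as in ergodic theory. The almost periodic part turns out to be abelian. This follows from the commutator argument behind van der Waerden's automatic continuity theorem \cite{vdW}; see also \cite{Shtern}. The use of ultraproducts for profile decompositions is explained in \cite[Section 4.5]{Tao}.

The method also settles a problem left open for the Heisenberg group itself. Stra, Svela and Trapasso \cite{SST} proved the existence of optimizers for the Wigner distribution, which is the case $\tau=1/2$ of
\[
W_\tau f(x,\omega)=\int_{\R^d}f(x+\tau y)\overline{f(x-(1-\tau)y)}e^{-2\pi i\omega\cdot y}\,dy .
\]
For $\tau\neq1/2$ they found that chains of distant wave packets interfere on $\Omega$, which obstructs their proof. We show that an optimal chain can always be folded into a single function. Recall that a unitary operator $U$ is \emph{metaplectic} if $U\rho(z)U^*=\rho(Mz)$ for a symplectic matrix $M$.

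\begin{theorem}\label{thm:meta}
Let $U$ be a metaplectic operator, let $\Omega\subset\R^{2d}$ have finite, positive measure, and let $1\leq p<\infty$. Then
\[
\sup_{\|f\|_{L^2}=1}\big\|\langle\rho(\cdot)Uf,f\rangle\big\|_{L^p(\Omega)}
\]
is attained. In particular, $\sup_{\|f\|_{L^2}=1}\|W_\tau f\|_{L^p(\Omega)}$ is attained for every $0<\tau<1$.
\end{theorem}

Section \ref{sec:notation} collects background. Theorem \ref{thm:profile} is proved in Section \ref{sec:profile} and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:props} contains the proofs of the two propositions, Section \ref{sec:groups} that of Theorem \ref{thm:groups}, and Section \ref{sec:meta} that of Theorem \ref{thm:meta}.

\section{Notation and preliminary results}\label{sec:notation}

\subsection{General notation}
Inner products are linear in the first variable. We write $A_\pi(f,g)(x)=\langle\pi(x)f,g\rangle$ and omit $\pi$ when it is clear. The commutator subgroup $N=[G,G]$ is closed, connected and simply connected, with Lie algebra $\fn=[\fg,\fg]$. The quotient $G/N$ is a vector group, and $X$ is its dual group.

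A continuous projective representation of a connected Lie group $G_0$ comes from a unitary representation of a simply connected central extension $G$ of $G_0$, with the kernel acting by scalars. Given $\Omega_0\subset G_0$, take its image under a Borel section and multiply it by a subset of the kernel of finite, positive measure. The problem \eqref{eq:sup} for the resulting set is that for $\Omega_0$, up to a constant factor.

We always have $0<\Lambda_\pi\leq|\Omega|^{1/p}$. Indeed, if $\Lambda_\pi=0$, then at a point $x$ of the support of $1_\Omega\,dx$ we would have $\langle\pi(x)f,f\rangle=0$ for all $f$, which is impossible. We shall often use that a uniformly bounded sequence converging in $L^2_{\rm loc}$ converges in $L^p(\Omega)$.

\subsection{Tools from representation theory}
We identify the states of $C^*(G)$ with the normalized continuous positive definite functions. An irreducible representation $\pi$ is \emph{liminal} if $\pi(F)$ is compact for all $F\in L^1(G)$; then $\{\pi\}$ is closed in $\widehat G$. The following facts are standard.

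\begin{enumerate}
\item[(R1)] A representation $\sigma\in\widehat G$ lies in the closure of $S\subset\widehat G$ if and only if one (equivalently, each) coefficient $A_\sigma(g)$ with $\|g\|=1$ is a locally uniform limit of normalized diagonal coefficients of members of $S$ \cite[Section 18.1]{Dix}. Hence $\Lambda_\sigma\leq\Lambda_\pi$ for $\sigma\in\overline{X\pi}$.

\item[(R2)] Each closed subset of $\widehat G$ is the spectrum of a quotient of $C^*(G)$. For $F\in L^1(G)$ and $c>0$, the set $\{\sigma:\|\sigma(F)\|\geq c\}$ is quasi-compact. A separable $C^*$-algebra is of type I if and only if the image of each irreducible representation contains a nonzero compact operator. In that case every closed point of its spectrum is liminal \cite[Chapters 3, 4 and 9]{Dix}.

\item[(R3)] Let a second countable locally compact group $H$ act continuously on a separable type I $C^*$-algebra. If an orbit $H\lambda$ in the spectrum is closed, then the stabilizer $H_\lambda$ is closed and $H/H_\lambda\to H\lambda$ is a homeomorphism \cite{Glimm}.

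\item[(R4)] If a separable $C^*$-algebra acts irreducibly on $\cH$ and contains no nonzero compact operator, then each of its states is the weak$^*$ limit of the vector states of an orthonormal sequence. This is Glimm's lemma \cite[Lemma 1.4.11]{BO}.
\end{enumerate}

\subsection{Tools from ultraproducts}
Fix a free ultrafilter $\cU$ on $\mathbb N$. Let $\pi_n$ be unitary representations of $G$ on Hilbert spaces $\cH_n$. The ultraproduct $\bH$ is the Hilbert space of classes $\bff=[f_n]$ of bounded sequences, with $\langle\bff,\bg\rangle=\lim_\cU\langle f_n,g_n\rangle$.

Let $\bG$ be the group of sequences $\bx=(x_n)$ that converge in $G$ along $\cU$. Two sequences are identified if they agree on a set of $\cU$. Let $\bI$ be the normal subgroup of sequences with limit $e$, and let $\bI_N\subset\bI$ consist of those with terms in $N$. These are abstract groups, with no topology. The formula
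\[
\bpi(\bx)\bff=[\pi_n(x_n)f_n]
\]
defines a unitary action of $\bG$ on $\bH$.

\begin{lemma}\label{lem:transfer}
Let $F_n,F$ be uniformly bounded functions on $G$ such that $\lim_\cU F_n(x_n)=F(x)$ whenever $\lim_\cU x_n=x$. Then $F$ is continuous, and $\lim_\cU\sup_K|F_n-F|=0$ for each compact set $K$.
\end{lemma}

\begin{proof}
Suppose that $y_k\to x$ and $|F(y_k)-F(x)|>\epsilon$ for all $k$. The sets
\[
S_k=\{n\geq k:\ |F_n(y_j)-F(x)|>\epsilon\text{ for all }j\leq k\}
\]
decrease and belong to $\cU$. For $n\in S_1$ let $x_n=y_{k}$, where $k$ is the largest index with $n\in S_k$. Then $\lim_\cU x_n=x$ and $|F_n(x_n)-F(x)|>\epsilon$, a contradiction. So $F$ is continuous. For the second claim, apply the hypothesis to points $x_n\in K$ at which the supremum is attained up to $1/n$.
\end{proof}

A sequence $\chi_n\in X$ defines the character $\bx\mapsto\lim_\cU\chi_n(x_n)$ of $\bI$. This character is trivial if and only if $\chi_n$ converges in $X$ along $\cU$. Indeed, if $\chi_n$ does not converge then $\chi_n\to\infty$, and there are $x_n\to e$ with $\chi_n(x_n)=-1$.

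\section{The profile decomposition (Theorem \ref{thm:profile})}\label{sec:profile}

In this section all limits in $n$ are taken along $\cU$. The first lemma is where the Lie structure enters. It assumes no continuity or measurability.

\begin{lemma}\label{lem:vdw}
Every homomorphism $\kappa$ from $\bI$ to a unitary group $U(m)$, $m<\infty$, is trivial on $\bI_N$. In particular its image is abelian.
\end{lemma}

\begin{proof}
Choose $Y_i,Z_i\in\fg$, $1\leq i\leq r$, such that the brackets $[Y_i,Z_i]$ form a basis of $\fn$. Write $[a,b]=aba^{-1}b^{-1}$ for group elements. For $(s,t)$ near $0$ in $\R\times\R^r$ put
\[
\Phi(s,t)=\frac1s\log\prod_{i=1}^r[\exp sY_i,\exp t_iZ_i]\ \in\fn .
\]
The logarithm vanishes at $s=0$, so $\Phi$ is smooth. Moreover $\Phi(0,0)=0$ and $\partial_{t_i}\Phi(0,0)=[Y_i,Z_i]$. By the implicit function theorem, for $(s,v)$ near $0$ the equation $\Phi(s,t)=v$ has a continuous solution $t(s,v)$ with $t(0,0)=0$.

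Let $\bx=(\exp v_n)\in\bI_N$, where $v_n\to0$ in $\fn$. Set $s_n=|v_n|^{1/2}+1/n$ and $\by_i=(\exp s_nY_i)\in\bI$. Let $\epsilon>0$. Since $U(m)^r$ is a compact group, there is an integer $\ell\geq1$ such that
\[
\|\kappa(\by_i)^\ell-1\|<\epsilon,\qquad i=1,\ldots,r.
\]
Both $\ell s_n$ and $v_n/(\ell s_n)$ tend to $0$, hence so does $t_n=t(\ell s_n,v_n/(\ell s_n))$. Thus $\mathbf z_i=(\exp t_{n,i}Z_i)$ belongs to $\bI$, and
\[
\bx=\prod_{i=1}^r[\by_i^\ell,\mathbf z_i].
\]
For unitary matrices $\|[a,b]-1\|\leq2\|a-1\|$. Therefore $\|\kappa(\bx)-1\|\leq2r\epsilon$, and $\kappa(\bx)=1$ because $\epsilon$ is arbitrary. Finally, commutators of elements of $\bI$ lie in $\bI_N$.
\end{proof}

For a homomorphism $\theta:\bI\to\T$ let
\[
\bH_\theta=\{\bff\in\bH:\ \bpi(\bx)\bff=\theta(\bx)\bff\ \text{ for all }\bx\in\bI\}.
\]
These spaces are mutually orthogonal. We denote by $\bH_{\rm w}$ the orthogonal complement of their sum.

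If $\by\in\bG$ and $\bx\in\bI$, then $\by^{-1}\bx\by\bx^{-1}\in\bI_N$, so $\theta(\by^{-1}\bx\by)=\theta(\bx)$ by Lemma \ref{lem:vdw}. Hence each $\bH_\theta$ is $\bG$-invariant, and so is $\bH_{\rm w}$. If $\bff$ and $\bg$ lie in orthogonal $\bG$-invariant subspaces, Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:cross}
A_{\pi_n}(f_n,g_n)\to0\quad\text{locally uniformly.}
\end{equation}

\begin{lemma}\label{lem:vanish}
If $\bff\in\bH_{\rm w}$ and $\bg\in\bH$, then $A_{\pi_n}(f_n,g_n)\to0$ in $L^2(K)$ for every compact set $K\subset G$.
\end{lemma}

\begin{proof}
Define positive operators $S_n$ on $\cH_n$ by
\[
\langle S_nh,h\rangle=\int_K|\langle\pi_n(x)f_n,h\rangle|^2\,dx,
\]
and let $\mathbf S[h_n]=[S_nh_n]$. We must show that $\mathbf S=0$.

The trace of $S_n$ is $|K|\|f_n\|^2$. A finite orthonormal family in $\bH$ has representatives whose Gram matrices tend to the identity. So $\mathbf S$ has trace at most $|K|\|\bff\|^2$, and it is compact. By the left invariance of the measure,
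\[
\|\pi_n(y)S_n\pi_n(y)^*-S_n\|\leq|yK\,\triangle\,K|\,\|f_n\|^2 .
\]
Since $|yK\triangle K|\to0$ as $y\to e$, the operator $\mathbf S$ commutes with $\bpi(\bI)$.

If $\mathbf S\neq0$, it has a positive eigenvalue, whose eigenspace is finite-dimensional and $\bI$-invariant. By Lemma \ref{lem:vdw} this eigenspace contains a nonzero vector $\mathbf h$ of some $\bH_\theta$. But $\langle\mathbf S\mathbf h,\mathbf h\rangle=0$ by \eqref{eq:cross}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:char}
If $\bH_\theta\neq\{0\}$, there are $\chi_n\in X$ such that $\theta(\bx)=\lim\chi_n(x_n)$ for all $\bx\in\bI$. For any such sequence and any $\bff\in\bH_\theta$, the functions $\overline{\chi_n}A_{\pi_n}(f_n)$ converge locally uniformly to a continuous positive definite function.
\end{lemma}

\begin{proof}
Take $\bff\in\bH_\theta$ with $\|f_n\|=1$, and fix $T\in\fg$. By Bochner's theorem, $t\mapsto A_{\pi_n}(f_n)(\exp tT)$ is the characteristic function $\varphi_n$ of a real random variable $\xi_n$. Let $m_n(T)$ be a median of $\xi_n$, and let $\xi_n'$ be an independent copy of $\xi_n$.

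Since $\bff$ is an eigenvector of $\bI$, we have $|\varphi_n(s_n)|\to1$ for every sequence $s_n\to0$. Hence, if $t_n\to0$, the characteristic function $|\varphi_n(t_n\,\cdot)|^2$ of $t_n(\xi_n-\xi_n')$ tends to $1$ locally uniformly. So $t_n(\xi_n-\xi_n')\to0$ in probability. The symmetrization inequality
\[
\mathbb P(|\xi_n-m_n(T)|\geq a)\leq2\,\mathbb P(|\xi_n-\xi_n'|\geq a)
\]
shows that $t_n(\xi_n-m_n(T))\to0$ in probability too. Therefore
\[
\theta\big((\exp t_nT)\big)=\lim\varphi_n(t_n)=\lim e^{it_nm_n(T)} .
\]

Let $T_1,\ldots,T_k$ be a basis of a complement of $\fn$ in $\fg$, and define $\chi_n\in X$ by $\chi_n(\exp tT_j)=e^{itm_n(T_j)}$. The characters $\theta$ and $\lim\chi_n$ agree on the sequences $(\exp t_nT_j)$ with $t_n\to0$, and both are trivial on $\bI_N$. These elements generate $\bI$, because $(t,y)\mapsto\exp(t_1T_1)\cdots\exp(t_kT_k)y$ is a local diffeomorphism $\R^k\times N\to G$ at $(0,e)$. This proves the first claim.

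It follows that $\lim\overline{\chi_n(x_n)}A_{\pi_n}(f_n)(x_n)$ depends only on $\lim x_n$. Lemma \ref{lem:transfer} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Write $\psi_n=A_{\pi_n}(f_n)$ with $\|f_n\|=1$, and decompose
\begin{equation}\label{eq:dec}
\bff=\bff_0+\sum_{j\geq1}\bff_j,\qquad\bff_0\in\bH_{\rm w},\quad 0\neq\bff_j\in\bH_{\theta_j},
\end{equation}
with distinct $\theta_j$. The sum may be finite or empty. Write $\bff_j=[f_{j,n}]$. Lemma \ref{lem:char} gives characters $\chi_{j,n}$ and locally uniform limits
\begin{equation}\label{eq:phi}
\phi_j=\lim\overline{\chi_{j,n}}A_{\pi_n}(f_{j,n}),\qquad\phi_j(e)=\|\bff_j\|^2 .
\end{equation}
As the $\theta_j$ are distinct, $\chi_{j,n}\overline{\chi_{j',n}}\to\infty$ for $j\neq j'$.

Fix $J$, write $f_n=\sum_{j=0}^Jf_{j,n}+r_n$, and expand $A_{\pi_n}(f_n)$. The mixed terms tend to zero by \eqref{eq:cross}, the term $A_{\pi_n}(f_{0,n})$ does so by Lemma \ref{lem:vanish}, and $|A_{\pi_n}(r_n)|\leq\|r_n\|^2$. Thus, for $K$ compact,
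\[
\lim\Big\|\psi_n-\sum_j\chi_{j,n}\phi_j\Big\|_{L^2(K)}\leq2|K|^{1/2}\sum_{j>J}\|\bff_j\|^2 .
\]
Letting $J\to\infty$ proves \eqref{eq:profile} along $\cU$. Using an exhaustion of $G$ by compact sets, only countably many limits are involved, so they all hold along a subsequence.
\end{proof}

\section{Proof of the main result (Theorem \ref{thm:main})}\label{sec:main}

From now on $\pi_n=\pi$ for all $n$. The constant sequences form a copy of $\cH$ inside $\bH_1$, the eigenspace of the trivial character. Let $X_\pi=\{\chi\in X:\chi\pi\simeq\pi\}$.

\begin{lemma}\label{lem:liminal}
If $X\pi$ is closed, then $\pi$ is liminal, $X_\pi$ is closed, and $X/X_\pi\to X\pi$ is a homeomorphism.
\end{lemma}

\begin{proof}
It suffices to show that $C=\pi(C^*(G))$ contains a nonzero compact operator. Indeed, all members of $X\pi$ have image $C$, so the quotient of $C^*(G)$ with spectrum $X\pi$ is then of type I. By (R3) its spectrum is the Hausdorff space $X/X_\pi$, and $\pi$ is liminal by (R2).

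Suppose that $C$ contains no such operator. A pure state of $C$ belongs to a representation in $\overline{\{\pi\}}\subset X\pi$, so it has the form $\chi A_\pi(f)$. Let $(h_k)$ be dense in the unit sphere of $\cH$, and let $(K_l)$ be compact sets covering $X$. Let $E_{k,l}$ be the set of states of $C$ whose distance from $\chi A_\pi(h_k)$, in the norm of $C^*(G)^*$, is at most $1/2$ for some $\chi\in K_l$. These sets are weak$^*$ closed in the state space, and they cover the pure states.

The pure states form a Baire space, and they are dense in the state space by (R4). Hence some $E_{k,l}$ contains a nonempty, convex, relatively open set of states. By (R4) again, it contains
\[
\psi=\tfrac12\big(A_\pi(g_1)+A_\pi(g_2)\big)
\]
for some orthonormal $g_1,g_2$. However, $\psi$ has distance at least $1$ from every pure state of $C^*(G)$. For a pure state whose representation is not equivalent to $\pi$, the distance is $2$. For a vector state of $\pi$, it is the trace distance between a rank-one projection and a density operator of norm $1/2$. This contradicts $\psi\in E_{k,l}$.
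\end{proof}

\begin{lemma}\label{lem:disloc}
If $X\pi$ is closed and $\bH_\theta\neq\{0\}$, there are symmetries $V_n$ such that
\[
\bH_\theta=\{[V_nh]:h\in\cH\}.
\]
\end{lemma}

\begin{proof}
We first show that $\bH_1=\cH$. Let $\bg\in\bH_1$ and $\epsilon>0$. By Lemma \ref{lem:char}, $A(g_n)$ converges locally uniformly along $\cU$ to a continuous function. So $\lim_\cU\|\pi(F)g_n-g_n\|\leq\epsilon$ if $F\geq0$ has integral $1$ and is supported close to $e$. The operator $\pi(F)$ is compact by Lemma \ref{lem:liminal}, hence $[\pi(F)g_n]\in\cH$. Since $\cH$ is closed in $\bH$, we get $\bg\in\cH$.

Now let $\bff\in\bH_\theta$ be a unit vector. Take $\chi_n$ and $\phi=\lim_\cU\overline{\chi_n}A(f_n)$ from Lemma \ref{lem:char}, and choose $F\in C_c(G)$ with $\int F\phi\neq0$. Then $\lim_\cU\|(\overline{\chi_n}\pi)(F)\|>0$. By (R2) and Lemma \ref{lem:liminal}, for $n$ in a set of $\cU$ the classes of $\chi_n$ lie in a compact subset of $X/X_\pi$. Multiplying $\chi_n$ by a bounded sequence in $X$ does not change $\theta$, so we may assume that $\chi_n\in X_\pi$.

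Choose $V_n$ unitary with $\pi(x)V_n=\chi_n(x)V_n\pi(x)$. Then $[h_n]\mapsto[V_nh_n]$ maps $\bH_1$ onto $\bH_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\noindent{\bf Step 1.} \emph{Every profile is optimal.}

Let $f_n$ be a normalized maximizing sequence, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We use the notation of \eqref{eq:dec} and \eqref{eq:phi}. By \eqref{eq:phi}, $\|\phi_j\|_p\leq\Lambda_\pi\|\bff_j\|^2$. Hence \eqref{eq:profile} gives
\[
\Lambda_\pi=\lim_\cU\Big\|\sum_j\chi_{j,n}\phi_j\Big\|_p\leq\sum_j\|\phi_j\|_p\leq\Lambda_\pi\sum_{j\geq1}\|\bff_j\|^2\leq\Lambda_\pi .
\]
Since $\Lambda_\pi>0$, we conclude that $\bff_0=0$ and that $\|\phi_j\|_p=\Lambda_\pi\|\bff_j\|^2$ for every $j\geq1$.

\smallskip
\noindent{\bf Step 2.} \emph{For $p>1$ there is only one profile.}

If there were two, equality in Step 1 would give
\[
\lim_\cU\|\phi_1+\overline{\chi_{1,n}}\chi_{2,n}\phi_2\|_p=\|\phi_1\|_p+\|\phi_2\|_p .
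\]
By uniform convexity, $\overline{\chi_{1,n}}\chi_{2,n}\phi_2/\|\phi_2\|_p$ would converge to $\phi_1/\|\phi_1\|_p$ in $L^p(\Omega)$. But it converges weakly to $0$, by the Riemann--Lebesgue lemma on $G/N$.

\smallskip
\noindent{\bf Step 3.} \emph{Existence of optimizers.}

Assume (i). By Lemma \ref{lem:disloc}, $\bff_1=[V_nh]$ for some $h\in\cH$ and symmetries $V_n$. Then $|\phi_1|=|A(h)|$ and $\|h\|=\|\bff_1\|$, so $h/\|h\|$ is a maximizer. If $p>1$, then $\bff=\bff_1$ by Step 2. This means that $\lim_\cU\|V_n^*f_n-h\|=0$, so a subsequence of $V_n^*f_n$ converges. Thus $\pi$ has property (O).

Without (i), the function $\phi=\phi_1/\phi_1(e)$ is still a state of the quotient $B$ of $C^*(G)$ with spectrum $\overline{X\pi}$, and $\|\phi\|_p=\Lambda_\pi$. Choose $F\in L^{p'}(\Omega)\subset L^1(G)$ with $\|F\|_{p'}=1$ and $\int F\phi=\Lambda_\pi$. The positive functionals on $B$ of norm at most $1$ form a weak$^*$ compact convex set. On it, $\psi\mapsto\operatorname{Re}\int F\psi$ attains its maximum at an extreme point. The maximum is positive, so that point is a pure state $A_\sigma(g)$, with $\sigma\in\overline{X\pi}$. Then $\|A_\sigma(g)\|_p\geq\Lambda_\pi$, and equality holds by (R1).

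\smallskip
\noindent{\bf Step 4.} \emph{Equivalence of {\rm(i)} and {\rm(ii)}.}

Assume (i), and let $f_n$ be a bounded sequence with $A(f_n)\not\to0$ in $L^2_{\rm loc}$. After passing to a subsequence, $\|A(f_n)\|_{L^2(K)}$ is bounded below for some compact $K$. By Lemma \ref{lem:vanish}, $\bff\notin\bH_{\rm w}$. By Lemma \ref{lem:disloc}, $\lim_\cU\langle V_n^*f_n,h\rangle\neq0$ for some $h$ and some symmetries $V_n$. This proves (ii).

Assume (ii), and let $\sigma\in\overline{X\pi}$. By (R1) there are unit vectors $f_n,g$ and characters $\chi_n$ with $\overline{\chi_n}A_\pi(f_n)\to A_\sigma(g)$ locally uniformly. By (ii), after applying symmetries, changing $\chi_n$ accordingly and passing to a subsequence, $f_n$ converges weakly to some $f\neq0$.

For $\bx\in\bI$ the number $\langle\bpi(\bx)\bff,\bff\rangle=\lim_\cU\chi_n(x_n)=:\theta(\bx)$ has modulus $1$. Hence $\bff\in\bH_\theta$. Since $\bff$ is not orthogonal to $f\in\bH_1$, we have $\theta=1$, and so $\chi_n$ converges along $\cU$ to some $\chi\in X$. Let $G$ act on $\bH_1$ through constant sequences. The coefficient of $\bff$ is $\chi A_\sigma(g)$, so $\bff$ generates a copy of $\chi\sigma$. This copy is not orthogonal to $\cH$. By Schur's lemma $\chi\sigma\simeq\pi$, which proves (i).
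\end{proof}

\begin{remark}\rm
If $\fg=[\fg,\fg]$, Lemma \ref{lem:liminal} shows that (i) just says that $\pi$ is liminal. In general (i) is stronger. Consider the four-dimensional group of operators
\[
f(s)\mapsto e^{i(a+bs+ce^s)}f(s-t)
\]
on $L^2(\R)$. This representation is liminal, since its restriction to the Heisenberg subgroup $c=0$ is. The functions $e^{ibn}A(f(\cdot+n))$ converge locally uniformly to a coefficient of the Schr\"odinger representation, with $c$ acting trivially. So the orbit is not closed.
\end{remark}

\section{Proofs of Propositions \ref{pro:square} and \ref{pro:cone}}\label{sec:props}

\begin{proof}[Proof of Proposition \ref{pro:square}]
By Schur's lemma, $G/Z$ is the adjoint group of $G/\ker\pi$. It therefore has a faithful linear representation, and its commutator subgroup is closed \cite[Chapter XVIII]{Hoch}. That is, $ZN$ is closed in $G$.

Let $\sigma\in\overline{X\pi}$, so that $\chi_nA_\pi(f_n)\to A_\sigma(g)$ locally uniformly for some unit vectors. Then $\chi_n$ converges locally uniformly on $Z$, hence on the closed subgroup $ZN/N$ of $G/N$. Restriction of characters to a closed subgroup is open and surjective. So $\chi_n$ is the product of a convergent sequence in $X$ and a sequence of characters trivial on $Z$. After replacing $\sigma$ by a member of $X\sigma$, we may assume that $\chi_n=1$ on $Z$.

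The representations $\chi_n\pi$ are then square-integrable modulo $Z$, with the same character on $Z$ and the same formal degree. Suppose that infinitely many of them were pairwise inequivalent. By the orthogonality relations, the corresponding coefficients $\chi_nA_\pi(f_n)$ would form a bounded orthogonal sequence for the inner product given by integration over $G/Z$. They would converge weakly to $0$, which is false. So along a subsequence $\chi_n\pi\simeq\chi\pi$ for a fixed $\chi$, and $\sigma\in\overline{\{\chi\pi\}}$.

The orthogonality relations also show that $(\chi\pi)(F)$ is a Hilbert--Schmidt operator for $F\in C_c(G)$. Hence $\chi\pi$ is liminal, and $\sigma\simeq\chi\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:cone}]
We regard functions on $E\rtimes L$ as functions on $G$. The map $\eta\mapsto\delta\eta$ is an $L$-equivariant diffeomorphism of $\cO$. It induces a unitary operator $D$ that commutes with $R$. For any unit vector $h$,
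\[
A_\pi(D^nh)(v,l)=\int_\cO e^{i\delta^n\eta(v)}R(l)h\,\overline h\ \longrightarrow\ \langle R(l)h,h\rangle .
\]
Hence the function $(v,l)\mapsto\langle R(l)h,h\rangle$ has $L^p(\Omega)$-norm at most $\Lambda_\pi$.

Suppose that $f$ is a maximizer. We have
\begin{equation}\label{eq:dom}
|A_\pi(f)(v,l)|\leq\langle R(l)|f|,|f|\rangle .
\end{equation}
Taking $h=|f|$, we see that equality holds almost everywhere in $\Omega$. Since $\Lambda_\pi>0$, the two sides are equal and nonzero on a subset of $E\rtimes L$ of positive measure. By Fubini's theorem there is $l$ such that the density $k=R(l)f\,\overline f$ is nonzero, and equality holds in \eqref{eq:dom} for all $v$ in a set $S\subset E$ of positive measure.

Let $\nu$ be the probability measure on $E^*$ proportional to $|k|$. For $v\in S$, the function $e^{i\eta(v)}k/|k|$ is constant $\nu$-almost everywhere. Hence $|\widehat\nu|=1$ on $S-S$, which is a neighborhood of $0$. So $\nu$ is a point mass. But $\nu$ is given by a density on $\cO$, and $\cO$ has positive dimension because it is connected and has more than one point. This is a contradiction.
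\end{proof}

\section{Classification of the groups (Theorem \ref{thm:groups})}\label{sec:groups}

Write $\prec$ for weak containment. For $\pi,\sigma\in\widehat G$ we have
\begin{equation}\label{eq:res}
\sigma\in\overline{X\pi}\quad\Longleftrightarrow\quad\sigma|_N\prec\pi|_N .
\end{equation}
The direct implication is clear. For the converse, $\operatorname{Ind}_N^G(\pi|_N)\simeq\pi\otimes L^2(G/N)$ is weakly equivalent to the family $X\pi$. The same holds for $\sigma$, and induction preserves weak containment.

Let $\fm=[\fg,\fr]$. This is a nilpotent ideal, which acts trivially in every irreducible finite-dimensional $\fg$-module. The quotient $\fl=\fg/\fm$ is reductive, and $\fn$ is the sum of $\fm$ and a Levi subalgebra.

Let $H$ be the identity component, in the Lie topology, of the real Zariski closure of $\Ad(G)$ in $\operatorname{Aut}(\fg)$. It acts on $N$ by automorphisms. By Chevalley's theorem on algebraic hulls, $[H,H]=\Ad(N)$. So $H$ acts on $\widehat N$ through an abelian quotient. If $\fg$ is algebraic, then $H=\Ad(G)$.

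The next lemma belongs to the circle of ideas developed for groups with $T_1$ primitive ideal space, where condition (c) also appears \cite{MR}. We include a proof.

\begin{lemma}\label{lem:closed}
If {\rm(c)} holds, then all irreducible representations of $N$ are liminal, and all $H$-orbits in $\widehat N$ are closed.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} \emph{Reduction to a compact Levi factor.}

A noncompact simple factor of a Levi subalgebra contains a copy of $\mathfrak{sl}_2(\R)$. Its standard diagonal element acts diagonalizably on $\fr$ with real eigenvalues, hence trivially by (c). So the whole factor acts trivially on $\fr$. The product $S$ of these factors is therefore a direct factor of $G$ and of $N$. Its irreducible representations are liminal \cite{HC}, and $H$ acts on $S$ by inner automorphisms. The dual of $N$ is the topological product of $\widehat S$ and the dual of the other factor, so we may assume that $S$ is trivial.

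Then $N=K\ltimes N_0$, with $K$ compact and $N_0=\exp\fm$. The algebra $C^*(N_0)$ is liminal \cite{CG}. So is $C^*(N)=C^*(N_0)\rtimes K$, because it embeds in the tensor product of $C^*(N_0)$ with the compact operators on $L^2(K)$.

\smallskip
\noindent{\bf Step 2.} \emph{The orbits of $H$ in $\fm^*$ are closed.}

On an irreducible subquotient of the $G$-module $\fm$, the group $G$ acts through $G/N_0$, the product of $K$ and a vector group. By Schur's lemma and (c), the vector group acts by complex scalars of modulus $1$. Hence $G$ preserves an inner product on the subquotient, and so does $H$.

It follows that the image of $H$ in the sum of the composition factors is bounded. It is also closed, since the representation is algebraic. The kernel has finitely many components and acts unipotently on $\fm^*$, so its orbits are closed by the Chevalley--Rosenlicht theorem \cite[Section 3.1]{CG}. As the kernel is cocompact in $H$, the orbits of $H$ are closed. For the same reason, so are those of $N$.

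\smallskip
\noindent{\bf Step 3.} \emph{The orbits of $H$ in $\widehat N$ are closed.}

The Kirillov map $\fm^*/N_0\to\widehat{N_0}$ is a homeomorphism \cite{Brown}. By Mackey's theory \cite{Mackey}, each $\lambda\in\widehat N$ lies over a single orbit $N\xi\subset\fm^*$. Only countably many $\lambda$ lie over a given orbit, since they correspond to the irreducible multiplier representations of a closed subgroup of $K$, for a fixed multiplier.

Suppose that $h_n\lambda\to\lambda'$, where $h_n\in H$ and $\lambda,\lambda'$ lie over $N\xi,N\xi'$. By the continuity of restriction to $N_0$, the distance from $\xi'$ to $h_nN\xi$ tends to $0$. Multiplying $h_n$ on the right by elements of $\Ad(N)$ does not change $h_n\lambda$, so we may assume that $h_n\xi\to\xi'$. The orbit $H\xi$ is closed, hence homeomorphic to $H/H_\xi$. Thus
\[
h_n=b_nu_n,\qquad b_n\to b\ \text{ in }H,\qquad u_n\in H_\xi .
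\]

The orbit $H_\xi\lambda$ lies over $N\xi$, so it is countable. The stabilizer of $\lambda$ in $H_\xi$ is closed and has countable index, so it is open. Since $H_\xi$ has finite index in a real algebraic group, it has finitely many components. Hence $H_\xi\lambda$ is finite, and along a subsequence $u_n\lambda=u\lambda$ for a fixed $u$.

The constant sequence $u\lambda=b_n^{-1}h_n\lambda$ converges to $b^{-1}\lambda'$. Points of $\widehat N$ are closed, so $\lambda'=bu\lambda\in H\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Theorem \ref{thm:main} shows that (b) implies (a).

\smallskip
\noindent{\bf Step 1.} \emph{The case where {\rm(c)} fails.}

Suppose that $\ad Y$ has an eigenvalue outside $i\R$ on $\fr$. It acts as zero on $\fr/\fm$, and its eigenvalues on $\fm$ are sums of eigenvalues on $\fm/[\fm,\fm]$. So it has such an eigenvalue on a composition factor $E$ of the $\fl$-module $\fm/[\fm,\fm]$.

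Every composition factor of a finite-dimensional $\fl$-module is also a quotient of it. To see this, split the module into isotypic components for $[\fl,\fl]$ and primary components for the center of $\fl$. Thus $\fg$ has a quotient that is an extension of $\fl$ by the abelian ideal $E$. This extension splits, because $H^2(\fl,E)=0$ for a nontrivial irreducible module of a reductive Lie algebra \cite{HS}. So $G$ maps onto $E\rtimes L$, where $L$ is simply connected with Lie algebra $\fl$.

The element $Y$ has an eigenvalue $a+ib$ on $E^*$ with $a\neq0$. On a corresponding real line or plane, $\exp tY$ acts as the scalar $e^{at}$ whenever $bt\in2\pi\Z$. Choose such a $t$ with $at<0$. The orbit $\cO$ of a nonzero vector in that line or plane satisfies $e^{at}\cO=\cO$. Proposition \ref{pro:cone} now gives the last assertion of the theorem. In particular, (a) implies (c).

\smallskip
\noindent{\bf Step 2.} \emph{Under {\rm(c)}, if $\sigma\in\overline{X\pi}$ then $\pi\in\overline{X\sigma}$.}

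The spectral measure of $\pi|_N$ on $\widehat N$ is $G$-ergodic, since $\pi$ is irreducible. As $\widehat N$ is second countable, it follows that $\supp(\pi|_N)=\overline{G\lambda}$ for some $\lambda\in\widehat N$.

By Lemma \ref{lem:closed} and (R3), $H\lambda$ is closed and homeomorphic to the abelian group $H/H_\lambda$. On it $G$ acts by translations. So $\overline{G\lambda}$ is a coset of a closed subgroup, and every $G$-orbit in it is dense.

By \eqref{eq:res}, $\supp(\sigma|_N)$ is a nonempty closed invariant subset of $\overline{G\lambda}$. It is therefore all of $\overline{G\lambda}$, and \eqref{eq:res} gives $\pi\in\overline{X\sigma}$.

\smallskip
\noindent{\bf Step 3.} \emph{{\rm(a)} implies {\rm(b)}.}

Let $\sigma\in\overline{X\pi}$. Fix $\Omega$ and take $p=2$. By Steps 1 and 2 and (R1), $\Lambda_\sigma=\Lambda_\pi$. Let $g$ be a normalized maximizer for $\sigma$, and write $A_\sigma(g)=\lim\chi_nA_\pi(f_n)$ as in (R1). Then $f_n$ is a maximizing sequence for $\pi$.

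By property (O), after applying symmetries, changing $\chi_n$ and passing to a subsequence, $f_n\to f$ in norm. So $\chi_nA_\pi(f)\to A_\sigma(g)$ locally uniformly. Since $A_\pi(f)$ does not vanish near $e$, the characters $\chi_n$ converge uniformly near $e$, and thus to some $\chi$ in $X$. Then $A_\sigma(g)=\chi A_\pi(f)$, which implies $\sigma\simeq\chi\pi$.

\smallskip
\noindent{\bf Step 4.} \emph{If $\fg$ is algebraic, {\rm(c)} implies {\rm(b)}.}

Now $H=\Ad(G)$, so all $G$-orbits in $\widehat N$ are closed. If $\sigma\in\overline{X\pi}$, then $\pi$ and $\sigma$ lie over the same orbit $G\lambda$, by \eqref{eq:res}. By \cite{Mackey},
\[
\pi\simeq\operatorname{Ind}_{G_\lambda}^G(\widetilde\lambda\otimes\alpha),\qquad
\sigma\simeq\operatorname{Ind}_{G_\lambda}^G(\widetilde\lambda\otimes\beta).
\]
Here $\widetilde\lambda$ is a projective extension of $\lambda$ to its stabilizer $G_\lambda$, and $\alpha,\beta$ are irreducible projective representations of the abelian group $G_\lambda/N$ with the same multiplier.

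A connected group with algebraic Lie algebra is of type I \cite[Proposition 2.1]{Dix69}, so this multiplier is of type I. For a type I multiplier on an abelian group, any two irreducible representations differ by a character \cite{BK}. Thus $\beta\simeq\chi\alpha$ for a character $\chi$ of $G_\lambda/N$. Extending $\chi$ to $G/N$, we obtain $\sigma\simeq\chi\pi$.
\end{proof}

\begin{remark}\rm
Some hypothesis such as algebraicity is needed in Step 4. By Lemma \ref{lem:liminal}, condition (b) forces $G$ to be of type I. The Mautner group satisfies (c) and is not of type I.
\end{remark}

\section{A variation on the main result (Theorem \ref{thm:meta})}\label{sec:meta}

We apply Section \ref{sec:profile} to the Schr\"odinger representation of the Heisenberg group, again with limits along $\cU$. We have
\begin{equation}\label{eq:comm}
\rho(w)^*\rho(z)\rho(w)=e_w(z)\rho(z),
\end{equation}
where $w\mapsto e_w$ is an isomorphism of $\R^{2d}$ onto its dual group. So the $X$-orbit of this liminal representation is a single closed point. By Lemma \ref{lem:disloc}, the nonzero eigenspaces $\bH_\theta$ are the spaces
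\[
\bH(w)=\{[\rho(w_n)h]:h\in L^2(\R^d)\},
\]
where $w=(w_n)$ is a sequence in $\R^{2d}$. Two sequences give the same space if their difference is bounded on a set of $\cU$, and orthogonal spaces otherwise. Below, ``bounded'' has this meaning.

\begin{proof}[Proof of Theorem \ref{thm:meta}]
Put $Q(f,g)(z)=\langle\rho(z)Uf,g\rangle$ and $Q(f)=Q(f,f)$. Let $\Lambda$ be the supremum. As in Section \ref{sec:notation}, $0<\Lambda<\infty$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\smallskip
\noindent{\bf Step 1.} \emph{Reduction to one chain.}

The operator $U$ acts unitarily on $\bH$, and $U\bH(w)=\bH(Mw)$. So it preserves $\bH_{\rm w}$. Call a \emph{chain} the closed span of the spaces $\bH(M^jw)$, $j\in\Z$. Distinct chains are orthogonal, and each is invariant under $U$ and $\bG$.

Let $f_n$ be a normalized maximizing sequence, and let $\bff_c=[f_{c,n}]$ be the component of $\bff$ in the chain $c$. Expand $Q(f_n)$ as in the proof of Theorem \ref{thm:profile}, using \eqref{eq:cross} and Lemma \ref{lem:vanish}. This gives
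\[
\Lambda\leq\sum_c\lim\|Q(f_{c,n})\|_p\leq\Lambda\sum_c\|\bff_c\|^2\leq\Lambda .
\]
After replacing $\bff$ by a normalized nonzero component, we may assume that $\bff$ lies in the chain generated by a single sequence $w$, with $\|\bff\|=1$ and $\lim\|Q(f_n)\|_p=\Lambda$.

\smallskip
\noindent{\bf Step 2.} \emph{Making the resonances exact.}

The real polynomials $q$ for which $q(M)w_n$ is bounded form an ideal. Let $q_0$ generate it. The distance from $w_n$ to $\ker q_0(M)$ is bounded, so we may replace $w_n$ by its orthogonal projection onto that kernel. Since $M$ is invertible, we then have, for every real Laurent polynomial $q$,
\begin{equation}\label{eq:exact}
\text{either}\quad q(M)w_n=0\ \text{ for all }n,\qquad\text{or}\quad|q(M)w_n|\to\infty .
\end{equation}

Let $J=\Z/m\Z$ if $w$ has a least period $m\geq1$ under $M$, and let $J=\Z$ otherwise. Put $w_{j,n}=M^jw_n$ for $j\in J$. By \eqref{eq:exact}, the spaces $\bH(M^jw)$, $j\in J$, are mutually orthogonal. Hence
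\[
\bff=\sum_{j\in J}[\rho(w_{j,n})h_j],\qquad\sum_{j\in J}\|h_j\|^2=1 .
\]
By \eqref{eq:cross} and \eqref{eq:comm}, only consecutive terms interact:
\begin{equation}\label{eq:chain}
Q(f_n)-\sum_{j\in J}e_{w_{j,n}}Q(h_{j-1},h_j)\to0\quad\text{locally uniformly.}
\end{equation}
The series converges uniformly, because $\sum_j\|h_{j-1}\|\|h_j\|\leq1$.

\smallskip
\noindent{\bf Step 3.} \emph{Freezing the phases.}

Let $\Gamma$ be the group of finitely supported $k\in\Z^J$ such that $\sum_jk_jw_{j,n}=0$ for all $n$. Let $T\subset\T^J$ be its annihilator, with normalized Haar measure. Write $\zeta_n(z)=(e_{w_{j,n}}(z))_{j\in J}$. We claim that, for every bounded continuous function $\Psi$ on $\R^{2d}\times\T^J$,
\[
\lim\int_\Omega\Psi(z,\zeta_n(z))\,dz=\int_T\int_\Omega\Psi(z,\zeta)\,dz\,d\zeta .
\]
By inner regularity and the Stone--Weierstrass theorem, it is enough to consider $\Psi(z,\zeta)=b(z)\prod_j\zeta_j^{k_j}$. If $k\in\Gamma$, both sides equal $\int_\Omega b$. Otherwise both vanish, the left one by \eqref{eq:exact} and the Riemann--Lebesgue lemma.

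The claim and \eqref{eq:chain} give
\[
\Lambda^p=\int_T\Big\|\sum_j\zeta_jQ(h_{j-1},h_j)\Big\|_p^p\,d\zeta .
\]
Fix $\zeta\in T$ at which the integrand is at least $\Lambda^p$.

\smallskip
\noindent{\bf Step 4.} \emph{Folding the chain.}

There are unimodular numbers $\gamma$ and $a_j$ such that $\zeta_j=\gamma\,a_{j-1}\overline{a_j}$ for all $j\in J$. Indeed, take $\gamma=1$ if $J=\Z$ and $\gamma^m=\prod_j\zeta_j$ if $J=\Z/m\Z$, and solve recursively.

Let $\widehat J\subset\T$ be the dual group of $J$, with normalized Haar measure, and define
\[
h(\vartheta)=\sum_{j\in J}\vartheta^ja_jh_j\qquad\text{in }L^2\big(\widehat J;L^2(\R^d)\big).
\]
By Parseval's identity,
\[
\int_{\widehat J}\|h(\vartheta)\|^2\,d\vartheta=1,\qquad
\gamma\int_{\widehat J}\vartheta\,Q(h(\vartheta))\,d\vartheta=\sum_j\zeta_jQ(h_{j-1},h_j).
\]
Minkowski's inequality now gives
\[
\Lambda\leq\int_{\widehat J}\|Q(h(\vartheta))\|_p\,d\vartheta\leq\Lambda\int_{\widehat J}\|h(\vartheta)\|^2\,d\vartheta=\Lambda .
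\]
So $\|Q(h(\vartheta))\|_p=\Lambda\|h(\vartheta)\|^2$ for almost every $\vartheta$. Since $h(\vartheta)\neq0$ on a set of positive measure, the supremum is attained.

Finally, let $Uf(t)=s^{d/2}f(-st)$ with $s=\tau/(1-\tau)$. This operator is metaplectic. The substitution $t=x-(1-\tau)y$ gives
\[
|W_\tau f(x,\omega)|=\big(\tau(1-\tau)\big)^{-d/2}\,\Big|Q(f)\Big(\frac x\tau,\frac\omega{1-\tau}\Big)\Big| .
\]
The statement on $W_\tau$ follows by applying the result to a linear image of $\Omega$.
\end{proof}

\end{document}
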